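# An elementary proof of aperiodicity and gradient growth for pseudoAnosov stirring of Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyland proved two facts about an ideal fluid in a disk stirred by three rods under a pseudoAnosov protocol. If the initial vorticity has finitely many critical points, the flow is not time-periodic. If the initial vorticity is generic, its gradient grows exponentially, at least at the rate given by the protocol. This paper gives a short proof of both. For the first, composing with a gradient flow turns an invariant function into a Lyapunov function, and Brouwer's theorem then yields too many periodic points. For the second, the vorticity is extended across the rods to the sphere, where a trivalent tree supplies a level circle that must be stretched. No entropy, Pesin theory or Thurston-Nielsen growth estimate is used, and the genericity conditions at the boundary turn out to be unnecessary.

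## §1 Introduction

A stirring protocol prescribes only the motion of a few rods, yet it limits what the fluid between them can do. With three rods, the topology of the protocol is recorded by a $2\times2$ integer matrix, which suggests the following.

**Question 1:** *How much of the behavior of a stirred ideal fluid follows directly from the matrix of its protocol?*

The main theorem of Boyland's paper ([Bd1], Theorem 7) concerns pseudoAnosov protocols, those whose matrix is hyperbolic. It rules out time-periodicity when the initial vorticity has finitely many critical points. For initial vorticity in a certain open dense set $G$, it also gives $\|\nabla\omega_n\|_{C^0}\ge c\lambda^n$, where $\lambda$ is the spectral radius of the matrix.

The proof of the first statement in [Bd1] builds on an observation of Brown and Samelson [BS], that the vorticity of a periodic flow is an integral of its Poincaré map. It then uses the positive entropy of pseudoAnosov classes and Katok's theorem on homoclinic points [K]. The proof of the second has three steps:

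1. A case analysis of how level sets can meet the boundary produces an essential level set.
2. Thurston-Nielsen theory shows that this level set is stretched.
3. An area computation in adapted coordinates turns the stretching into a gradient bound.

Boyland's later account [Bd2] adds an $L^1$ estimate and a linear growth theorem for periodic flows. It outlines the arguments and refers to [Bd1] for details.

We show that the whole theorem follows from the matrix by elementary means. After the definitions in §2, Proposition 2 in §3 replaces entropy and Katok's theorem by a count of fixed points. In §4, Lemma 3 replaces the case analysis by an observation about trees with four leaves, and Proposition 4 obtains the gradient bound from a line integral. Boyland's theorem is deduced in §5.

Several ingredients are borrowed. The use of the torus cover and the idea of stretching a band of level sets are in [Bd1]. The fixed point count is the classical one for torus maps [BBPT], and we include its proof. Lyapunov functions of maps are a known tool in fixed point theory (see [RS]). The tree is the Reeb graph [R], used on the sphere in [EP], and pruning it to find essential curves goes back to Hatcher and Thurston ([HT]; see also [IKM], §3.4). The contribution here lies in two reductions that make these tools apply: composing with the gradient flow, and extending the vorticity across the stirrers.

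## §2 Fluid motions and the two-fold cover

The setting is that of [Bd1], §5. The region $M=M_0$ is the closed unit disk with three small open round disks removed, centered at $p_1=-1/2$, $p_2=0$ and $p_3=1/2$. A *stirring protocol* moves these disks rigidly and without collisions, giving regions $M_t$ with $M_{t+1}=M_t$.

A *compatible Euler solution* is a $C^3$ solution $X$ of the incompressible Euler equations on the regions $M_t$, with slip boundary conditions. Its flow maps are diffeomorphisms $\phi_t:M\to M_t$ with $\phi_0=id$, and its vorticity $\omega_t=\operatorname{curl}X$ is $C^2$. The curl of the Euler equation is $\partial_t\omega+X\cdot\nabla\omega=0$, which is Helmholtz's law

$$\omega_t\circ\phi_t=\omega_0. \tag{1}$$

Regard $M$ as a subset of the sphere $S=\mathbb C\cup\{\infty\}$ and put $p_0=\infty$. The complement of the interior of $M$ consists of four closed disks $D_0,\dots,D_3$, with $D_i$ centered at $p_i$. Let $\pi:T\to S$ be the two-fold cover branched over the $p_i$. Then $T$ is a torus, which we identify with $\mathbb R^2/\mathbb Z^2$, and each $\pi^{-1}(D_i)$ is a closed disk.

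An orientation-preserving $C^1$ diffeomorphism $f$ of $M$ extends radially over the $D_i$ to a Lipschitz homeomorphism of $S$ that permutes the $p_i$. The extension lifts to a homeomorphism $\tilde f$ of $T$. Write $A(f)\in SL(2,\mathbb Z)$ for the action of $\tilde f$ on $H_1(T)=\mathbb Z^2$. The deck involution acts as $-I$, so $A(f)$ is defined up to sign. It depends only on the isotopy class of $f$, and $A(f\circ g)=\pm A(f)A(g)$.

The *matrix of the protocol* is $A=A(\phi_1)$. Up to sign and choice of basis, it is the Burau matrix at $-1$ of the braid traced by the stirrers. As in [Bd1], §5, the protocol is *pseudoAnosov* when $|\operatorname{tr}A|>2$, and its *expansion constant* $\lambda>1$ is then the spectral radius of $A$.

**Lemma 1:** *For every integer $n\ge0$, $A(\phi_n)=\pm A^n$.*

**Proof:** Since $M_{n+s}=M_s$, the maps $\phi_s^{-1}\circ\phi_{n+s}$ for $0\le s\le1$ form an isotopy of $M$ from $\phi_n$ to $\phi_1^{-1}\circ\phi_{n+1}$. Hence $A(\phi_{n+1})=\pm A\cdot A(\phi_n)$, and the lemma follows by induction. ∎

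We shall use four textbook theorems (see [Mi] and [EG]).

- *Brouwer:* a continuous map $\mathbb R^2\to\mathbb R^2$ with bounded image has a fixed point.
- *Sard:* the critical values of a $C^1$ map from a planar open set to $\mathbb R^2$ have measure zero.
- *Poincaré-Hopf:* if a vector field on the sphere has finitely many zeros, their indices sum to $2$.
- *Coarea:* for $\nu\in C^1(M)$, we have $\int_M|\nabla\nu|=\int_{\mathbb R}\ell(\nu^{-1}(r))\,dr$, where $\ell$ is length (one-dimensional Hausdorff measure).

## §3 Invariant functions

If $f$ preserves a function, then a push up the gradient followed by $f$ increases that function. This destroys nearly all periodic points without changing the matrix.

**Proposition 2:** *Let $f$ be an orientation-preserving $C^1$ diffeomorphism of $M$. If $\mu\circ f=\mu$ for some $\mu\in C^2(M)$ with finitely many critical points, then $|\operatorname{tr}A(f)|\le2$.*

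**Proof:** Choose a smooth function $\rho\ge0$ on $M$ that vanishes exactly on $\partial M$. Let $\psi$ be the time-one map of the vector field $\rho\nabla\mu$, and put $g=f\circ\psi$. Then $g$ is isotopic to $f$, and

$$\mu(g(z))=\mu(\psi(z))\ge\mu(z),$$

with strict inequality unless $z$ is a boundary point or a critical point of $\mu$. So every periodic point of $g$ in the interior of $M$ is a critical point. Also, $g$ permutes the interior critical points, since $\psi$ fixes them and $f$ permutes them.

Let $E_1,\dots,E_s\subset T$ be the four disks $\pi^{-1}(D_i)$ together with the individual points lying over interior critical points. These sets are disjoint, they are permuted by $\tilde g$, and they contain all the periodic points of $\tilde g$. Fix a lift $\hat E_j\subset\mathbb R^2$ of each.

Suppose that $|\operatorname{tr}A(f)|>2$. For $n\ge1$, let $H:\mathbb R^2\to\mathbb R^2$ be a lift of $\tilde g^{\,n}$, and let $B=\pm A(f)^n$ be the action of $\tilde g^{\,n}$ on homology. Then $H(x+m)=H(x)+Bm$ for $m\in\mathbb Z^2$, so $b(x)=H(x)-Bx$ is bounded. The matrix $B-I$ is invertible because $B$ is hyperbolic.

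Given $k\in\mathbb Z^2$, Brouwer's theorem applied to $x\mapsto(B-I)^{-1}(k-b(x))$ gives a point with $H(x)=x+k$. This point projects to a periodic point of $\tilde g$, so it lies in some $\hat E_j+m$ with $m\in\mathbb Z^2$. Since $H$ permutes these disjoint sets, $H(\hat E_j+m)=\hat E_j+m+k$. That is,

$$H(\hat E_j)=\hat E_j+k-(B-I)m.$$

Thus $j$ determines $k$ modulo $(B-I)\mathbb Z^2$. Since $k$ was arbitrary,

$$s\ \ge\ [\mathbb Z^2:(B-I)\mathbb Z^2]=|\det(B-I)|=|2-\operatorname{tr}B|.$$

The right side tends to infinity with $n$, a contradiction. ∎

## §4 Level circles and gradients

Call a $C^2$ function a *simple Morse function* if its critical points are nondegenerate and have distinct values. On $M$, critical points on the boundary are allowed, and nothing is assumed about how level sets meet the boundary. Such functions are open and dense in $C^k(M)$ for $2\le k\le\infty$. The set $G$ of [Bd1] is defined by imposing further boundary conditions on them, so every function in $G$ is a simple Morse function.

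**Lemma 3:** *Every simple Morse function $\mu$ on $M$ has an extension $u\in C^2(S)$ such that some component $\gamma$ of a regular level set of $u$ has two of the points $p_i$ on each side.*

**Proof:** We first extend $\mu$ to a simple Morse function on $S$ with a local maximum at each $p_i$, by the usual perturbation. Take any $C^2$ extension $u$ that exceeds $\max_M\mu$ somewhere in each $D_i$. The critical points in $M$ are nondegenerate, hence isolated, so the remaining ones form a compact subset of $S\setminus M$.

In a coordinate on each $D_i$, add to $u$ a small linear function times a cutoff that is supported inside $D_i$ and equals $1$ near these remaining critical points. By Sard's theorem applied to $\nabla u$, almost every sufficiently small choice makes all critical points nondegenerate. Adding small constants near the critical points outside $M$, again with cutoffs, makes all critical values distinct. The maximum of $u$ on $D_i$ is attained in the interior. After composing $u$ with a diffeomorphism supported inside the $D_i$, we may assume it is attained at $p_i$.

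Now choose a regular value between each pair of consecutive critical values, and cut $S$ along the corresponding level circles. Each piece contains at most one critical point, and $\nabla u$ is transverse to its boundary. Cap each boundary circle of a piece with a disk carrying one source or sink. The Poincaré-Hopf theorem then shows that the piece has one boundary circle if it contains an extremum, two if it contains no critical point, and three if it contains a saddle.

Form the graph with a vertex for each piece and an edge for each circle. It is a tree, since every circle separates $S$. Its vertices have valence at most three, and the $p_i$ lie in four different leaves. The subtree spanned by these four leaves therefore has exactly two vertices of valence three. Any edge between those two vertices has two of the four leaves on each side, and we take $\gamma$ to be its circle. ∎

The circle $\gamma$ may pass through the stirrers. This does no harm, because its homology class in $T$ can be measured by a form that vanishes over them.

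**Proposition 4:** *Let $\mu$ be a simple Morse function on $M$. There are a nonzero $v\in\mathbb Z^2$ and a constant $c_0>0$ such that every orientation-preserving $C^1$ diffeomorphism $f$ of $M$ satisfies*

$$\int_M|\nabla(\mu\circ f^{-1})|\ \ge\ c_0\,|A(f)v|.$$

**Proof:** Take $u$ and $\gamma$ from Lemma 3. Since $\gamma$ encloses two branch points, it lifts to two disjoint circles in $T$. Each of the two disks bounded by $\gamma$ contains a branch point, and so has connected preimage. Hence neither lift alone separates $T$, and the homology class $v$ of a chosen lift is nonzero.

Since $\gamma$ is regular, it lies in an annulus that misses the $p_i$ and is filled by circles $\gamma_r\subset u^{-1}(r)$, with $r$ ranging over an interval $J$ of positive length. Lifting this annulus gives circles $\tilde\gamma_r$, all in the class $v$, each projecting injectively onto $\gamma_r$.

The closed $\mathbb R^2$-valued form $(dx_1,dx_2)$ on $T$ is exact near each disk $\pi^{-1}(D_i)$. Subtracting the differentials of cut-off primitives gives a closed form $\theta$ that vanishes near these disks. The integral of $\theta$ over a loop is still the homology class of that loop. As $\pi$ is a local diffeomorphism over the compact set $M$, there is a constant $C$ with $|\theta(\xi)|\le C\,|D\pi(\xi)|$ for all tangent vectors $\xi$ over $M$.

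Put $\nu=\mu\circ f^{-1}$. The Lipschitz loop $\tilde f(\tilde\gamma_r)$ has class $\pm A(f)v$. Its part over $M$ projects injectively onto $f(\gamma_r\cap M)$, which is contained in $\nu^{-1}(r)$. Therefore

$$|A(f)v|=\Big|\int_{\tilde f(\tilde\gamma_r)}\theta\Big|\ \le\ C\,\ell(\nu^{-1}(r))\qquad\text{for all } r\in J.$$

Integrating over $J$ and using the coarea formula gives the result with $c_0=|J|/C$. ∎

## §5 PseudoAnosov stirring protocols

We can now prove Theorem 7 of [Bd1], with the set $G$ enlarged to all simple Morse functions.

**Theorem 5** (Boyland): *Let $X$ be an Euler solution compatible with a pseudoAnosov protocol of expansion constant $\lambda$, and let $\omega_0$ be its initial vorticity.*

*(a) If $\omega_0$ has finitely many critical points, then $X$ is not periodic.*

*(b) If $\omega_0$ is a simple Morse function, and in particular if $\omega_0\in G$, then there is a constant $c>0$ such that for all integers $n\ge0$,*

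$$\|\nabla\omega_n\|_{C^0}\ \ge\ \frac1{\operatorname{area}(M)}\int_M|\nabla\omega_n|\ \ge\ c\lambda^n.$$

**Proof:** For (a), suppose that $X$ has a period $\tau>0$. Then $t\mapsto M_t$ has both $1$ and $\tau$ as periods. If $\tau$ were irrational, $M_t$ would be constant by continuity, so $\phi_1$ would be isotopic to the identity and $A=\pm I$. Thus $\tau$ is rational, and $X$ has an integer period $N\ge1$.

It follows that $\omega_N=\omega_0$, and (1) gives $\omega_0\circ\phi_N=\omega_0$. By Lemma 1, $|\operatorname{tr}A(\phi_N)|=\lambda^N+\lambda^{-N}>2$. This contradicts Proposition 2.

For (b), equation (1), Lemma 1 and Proposition 4 give

$$\int_M|\nabla\omega_n|\ \ge\ c_0\,|A^nv|$$

for a fixed nonzero $v\in\mathbb Z^2$. The vectors $A^nv$ are nonzero lattice vectors, so they do not tend to $0$. Hence $v$ has a nonzero component along the expanding eigenvector of $A$, and $|A^nv|\ge c_1\lambda^n$ for some $c_1>0$ and all $n\ge0$. ∎

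The estimate extends to all times $t=n+s$ with $0\le s\le1$, as in the statement in [Bd2]. Apply Proposition 4 to $f=\phi_s^{-1}\circ\phi_{n+s}$, which is isotopic to $\phi_n$ and satisfies $\omega_0\circ f^{-1}=\omega_t\circ\phi_s$. The derivatives of $\phi_s$ and $\phi_s^{-1}$ are bounded uniformly for $0\le s\le1$, so $\int_{M_t}|\nabla\omega_t|\ge c'\lambda^t$ for some $c'>0$.

## §6 Discussion and Questions

The Euler equations entered only through (1). Neither Proposition 2 nor Proposition 4 assumes that area is preserved, so both apply to any scalar carried by any fluid motion compatible with the protocol, compressible or not.

The Morse hypothesis was used only in Lemma 3, where it bounds the valence of the tree by three. If two saddles share a level, the four marked leaves can meet at a single vertex, and then no level circle separates them two and two (compare Figure 1a of [Bd1]). Part (a) is unaffected by this, but the proof of (b) breaks down.

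**Question 2:** *Does the sup norm estimate in Theorem 5(b) hold whenever $\omega_0$ has finitely many critical points?*

Like Theorem 7 of [Bd1], Theorem 5 concerns three stirrers. The construction of $g$ in Proposition 2 works for any number of stirrers. So does the proof of Lemma 3, which for three or more stirrers gives a level circle with at least two marked points on each side. What is special to three is that the homology of the two-fold cover always detects the full expansion constant. With more stirrers it need not, and the natural substitutes are the periodic point and length estimates of Thurston-Nielsen theory.

**Question 3:** *For more than three stirrers, is there an equally elementary proof that gives the full rate $\lambda^n$?*
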